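\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[Wave equations for sums of squares: a short proof]
{A short proof of well-posedness for wave equations with sums of squares
on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Sobolev and Gevrey well-posedness theorems
of Garetto and Ruzhansky for $\partial_t^2-a(t)\Lcal$, where $\Lcal$ is a sum
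of squares of left-invariant vector fields on a compact Lie group. All cases
follow from one scalar energy inequality. For degenerate coefficients we
interpolate $a$ by piecewise polynomials and count intervals of monotonicity.
This replaces quasi-symmetrisers, Glaeser inequalities and the
Colombini--Jannelli--Spagnolo lemma. The subelliptic estimate is proved
directly, without the Rothschild--Stein theorem. The argument also shows that
data in the usual Gevrey classes suffer no loss of Gevrey order.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short and self-contained proof of the well-posedness
theorems of Garetto and Ruzhansky \cite{GR} for wave equations on compact Lie
groups. The setting consists of a compact Lie group $G$, its Lie algebra
$\mathfrak g$ of left-invariant vector fields, and an operator
\[
\Lcal=X_1^2+\cdots+X_k^2,\qquad X_1,\dots,X_k\in\mathfrak g .
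\]
We say that the H\"ormander condition of order $r$ holds if $\mathfrak g$ is
spanned by the brackets of the $X_i$ of length at most $r$. Given a continuous
coefficient $a\ge0$ on $[0,T]$, the problem is
\begin{equation}\label{CP}
\left\{
\begin{aligned}
&\partial_t^2u-a(t)\Lcal u=0 &&\text{on }[0,T]\times G,\\
&u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=u_1 &&\text{on }G.
\end{aligned}
\right.
\end{equation}

For the Laplacian on $\R^n$, the admissible Gevrey orders were found by
Colombini, De Giorgi and Spagnolo \cite{CDS} when $a>0$, and by Colombini,
Jannelli and Spagnolo \cite{CJS} when $a\ge0$. Their method of approximate
energies applies to any non-negative self-adjoint operator; see Ghisi and
Gobbino \cite[Section 2]{GG-damping} and, for a recent variational account of
the strictly hyperbolic case, \cite{GG-fifty}. In \cite{GR} the problem
\eqref{CP} is reduced to first order systems, which are treated by a
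symmetriser, by regularised characteristic roots as in \cite{GR-roots}, or by
a quasi-symmetriser as in \cite{KS,GR-quasi}, depending on the assumptions on
$a$. Extensions to other operators and groups can be found in \cite{RTo,RTa}.

Along either route, the theorems of \cite{GR} rest on two substantial results.
The first is the bound
\begin{equation}\label{CJSbound}
\int_0^T\frac{|a'(t)|}{a(t)+\eta}\,dt\le C\eta^{-1/\ell},
\qquad 0\le a\in C^\ell([0,T]),\quad \eta>0 .
\end{equation}
It is derived from \cite[Lemma 1]{CJS}, which asserts that $a^{1/\ell}$ is
absolutely continuous. That lemma was extended by Tarama \cite{Ta}, and was
reproved and sharpened by Ghisi and Gobbino \cite{GG-Glaeser} through higher
order Glaeser inequalities. The second is the sharp subelliptic estimate of
Rothschild and Stein \cite{RS}, which is used to return to the usual Sobolev
and Gevrey spaces.

Our proof quotes neither result. We apply the energy inequality of \cite{CDS}
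with a piecewise polynomial interpolant $b>0$ of the coefficient. If $b$ has
$N$ pieces, then it has $O(N)$ intervals of monotonicity, and $\log b$ varies
by $O(\log N)$ on each of them. This is enough for the whole range of Gevrey
orders, and it makes no distinction between smooth and H\"older coefficients.
Next, $\Lcal$ commutes with the bi-invariant Laplacian, so the scalar
estimates can be summed directly in the usual Gevrey norms. No subelliptic
estimate is needed for this, and the Gevrey order $rs$ obtained in \cite{GR}
improves to $s$. Subellipticity enters only one Sobolev inequality, and we
prove what is required by Taylor's formula in an eigenspace of the Laplacian.

Each ingredient has a history. Counting intervals of monotonicity is the
classical way to handle \emph{analytic} coefficients, see \cite{CJS}.
Transferring such counts from polynomials to functions of finite smoothness,
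by approximation on a fine grid, is the idea behind Yomdin's quantitative Sard
theorem \cite{Yo}. We are not aware of an earlier use of this combination for
\eqref{CP}. The approximation of Lie brackets by group commutators is used as
in H\"ormander \cite{Ho}; working in a single eigenspace is what lets us
absorb the remainders at once and reach the exponent $1/r$.

As an illustration, take $G=\mathrm{SU}(2)$ with a basis $X,Y,Z$ satisfying
$[X,Y]=Z$ and its cyclic permutations, and let $\Lcal=X^2+Y^2$, so that $r=2$.
The joint eigenvalues of $-(X^2+Y^2+Z^2)$ and $-\Lcal$ are
\[
\lambda^2=l(l+1),\qquad \nu^2=l(l+1)-m^2,\qquad m=-l,-l+1,\dots,l,
\]
where $2l$ is a non-negative integer. For $a\equiv1$, $u_0=0$ and an
eigenfunction $u_1$ with $m=l>0$, the solution is $\nu^{-1}\sin(\nu t)u_1$,
and $\nu$ is comparable to $\lambda^{1/2}$. Thus $u$ gains only half a
derivative over $u_1$, and the Sobolev estimate does depend on $r$. The Gevrey
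estimates, in contrast, use only the inequality $\nu\le\lambda$.

Section \ref{SEC:results} contains the statements. Section \ref{SEC:Fourier}
sets up the Fourier expansion and proves the subelliptic bound. The theorems
are proved in Section \ref{SEC:energy}.

\section{Main results}\label{SEC:results}

We keep the four cases of \cite{GR}:
\begin{itemize}
\item[] \textbf{Case 1:} $a\in C^1([0,T])$ and $a\ge a_0>0$;
\item[] \textbf{Case 2:} $a\in C^\alpha([0,T])$, $0<\alpha<1$, and
$a\ge a_0>0$;
\item[] \textbf{Case 3:} $a\in C^\alpha([0,T])$, $\alpha\ge2$, and $a\ge0$;
\item[] \textbf{Case 4:} $a\in C^\alpha([0,T])$, $0<\alpha<2$, and $a\ge0$.
\end{itemize}
With $d=\lceil\alpha\rceil$, all that we use of the hypothesis $a\in C^\alpha$
is that $a^{(d-1)}$ exists and is H\"older continuous with exponent
$\alpha-d+1\in(0,1]$.

Fix an $\mathrm{Ad}$-invariant inner product on $\mathfrak g$ with orthonormal
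basis $Y_1,\dots,Y_n$, and put $\Delta=Y_1^2+\cdots+Y_n^2$. We write
$\|\cdot\|$ for the norm of $L^2(G)$. For $s\in\R$, the Sobolev space
$H^s_\Lcal$ consists of the distributions $f$ with
\[
\|f\|_{H^s_\Lcal}:=\|(I-\Lcal)^{s/2}f\|<\infty .
\]
The usual Sobolev space is $H^s:=H^s_\Delta$. In all the statements below,
uniqueness holds in the class $C^1([0,T],\Dcal'(G))$.

\begin{thm}[Case 1]\label{THM:1}
Let $a$ be as in Case 1 and let $s\in\R$. Every pair
$(u_0,u_1)\in H^{1+s}_\Lcal\times H^s_\Lcal$ determines a unique solution
$u\in C([0,T],H^{1+s}_\Lcal)\cap C^1([0,T],H^s_\Lcal)$ of \eqref{CP}, and
\begin{equation}\label{est-L}
\|u(t)\|_{H^{1+s}_\Lcal}^2+\|\partial_tu(t)\|_{H^s_\Lcal}^2
\le C\bigl(\|u_0\|_{H^{1+s}_\Lcal}^2+\|u_1\|_{H^s_\Lcal}^2\bigr)
\end{equation}
for $t\in[0,T]$. The problem is also well-posed in $C^\infty(G)$ and in
$\Dcal'(G)$. Under the H\"ormander condition of order $r$,
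\begin{equation}\label{est-usual}
\|u(t)\|_{H^{s+1/r}}^2+\|\partial_tu(t)\|_{H^s}^2
\le C\bigl(\|u_0\|_{H^{1+s}}^2+\|u_1\|_{H^s}^2\bigr).
\end{equation}
\end{thm}

For $s\ge0$ the left-hand side of \eqref{est-usual} dominates
$\|u(t)\|_{H^{(1+s)/r}}^2+\|\partial_tu(t)\|_{H^{s/r}}^2$, which is the
quantity estimated in \cite{GR}.

The other cases are stated in Gevrey spaces. Let $\gamma^s_\Lcal(G)$ be the
set of $f\in C^\infty(G)$ such that
\begin{equation}\label{Gev}
\bigl\|\e^{A(-\Lcal)^{1/(2s)}}f\bigr\|<\infty
\end{equation}
for some $A>0$, and let $\gamma^s(G):=\gamma^s_\Delta(G)$. We understand
$u\in C^2([0,T],\gamma^s_\Lcal(G))$ in the strong sense that $u$ is of class
$C^2$ both with values in $C^\infty(G)$ and for the norm \eqref{Gev} with one
fixed $A>0$.

\begin{thm}[Case 2]\label{THM:2}
Let $a$ be as in Case 2 and let
\[
1\le s<1+\frac{\alpha}{1-\alpha}.
\]
\begin{itemize}
\item[(i)] Any data $u_0,u_1\in\gamma^s_\Lcal(G)$ determine a unique solution
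$u\in C^2([0,T],\gamma^s_\Lcal(G))$ of \eqref{CP}.
\item[(ii)] Any data $u_0,u_1\in\gamma^s(G)$ determine a unique solution
$u\in C^2([0,T],\gamma^s(G))$ of \eqref{CP}.
\end{itemize}
\end{thm}

The two degenerate cases have the same proof, so we state them together.

\begin{thm}[Cases 3 and 4]\label{THM:3}
Let $0\le a\in C^\alpha([0,T])$, where $\alpha>0$ is arbitrary. Then
assertions {\rm(i)} and {\rm(ii)} of Theorem \ref{THM:2} hold for
\[
1\le s<1+\frac\alpha2 .
\]
In particular, they hold for all $s\ge1$ if $0\le a\in C^\infty([0,T])$.
\end{thm}

Since $\gamma^s(G)\subset\gamma^{rs}(G)$, assertion (ii) contains the
conclusion $u\in C^2([0,T],\gamma^{rs}(G))$, which is obtained in \cite{GR}
under the H\"ormander condition of order $r$.

\begin{rem}
Dasgupta and Ruzhansky \cite{DR} showed that, for $s\ge1$, a function belongs
to $\gamma^s(G)$ exactly when it satisfies bounds
$|\partial^\beta f|\le C^{|\beta|+1}(\beta!)^s$ locally in analytic charts.
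As in \cite{GR}, assertion (ii) can therefore be read in local coordinates.
This identification is not used in our proofs.
\end{rem}

\section{Fourier analysis and eigenvalues of sub-Laplacians}
\label{SEC:Fourier}

The space $L^2(G)$ is the orthogonal sum of the eigenspaces
$\Hcal_\lambda=\ker(\Delta+\lambda^2)$, $\lambda\ge0$, which are
finite-dimensional spaces of smooth functions. The right translations
$R(g)f(x)=f(xg)$ are unitary and commute with $\Delta$. Hence every
$X\in\mathfrak g$ acts on $\Hcal_\lambda$ as a skew-adjoint operator, and
$R(\exp X)=\e^X$ on this space. For $f\in\Hcal_\lambda$ we have
\begin{equation}\label{Bern}
\sum_{i=1}^n\|Y_if\|^2=\lambda^2\|f\|^2,
\qquad\text{and so}\qquad \|Xf\|\le|X|\,\lambda\|f\| .
\end{equation}
The operator $-\Lcal$ is self-adjoint and non-negative on each
$\Hcal_\lambda$. Diagonalising it, we obtain an orthonormal basis $(\phi_j)$
of $L^2(G)$ and numbers $\lambda_j,\nu_j\ge0$ with
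\[
-\Delta\phi_j=\lambda_j^2\phi_j,\qquad -\Lcal\phi_j=\nu_j^2\phi_j .
\]
From now on, constants never depend on $j$. By \eqref{Bern},
\begin{equation}\label{upper}
\nu_j^2=\sum_{i=1}^k\|X_i\phi_j\|^2\le C\lambda_j^2 .
\end{equation}

Put $\widehat f(j)=(f,\phi_j)$ and $\jp{y}=(1+y^2)^{1/2}$. The squares of the
$H^s_\Lcal$ norm and of the norm \eqref{Gev} are
\[
\sum_j\jp{\nu_j}^{2s}|\widehat f(j)|^2
\qquad\text{and}\qquad
\sum_j\e^{2A\nu_j^{1/s}}|\widehat f(j)|^2 .
\]
For $H^s$ and $\gamma^s(G)$ one replaces $\nu_j$ by $\lambda_j$. By
\eqref{upper}, any sequence for which the first sum is finite defines an
element of $H^{-|s|}$, so $H^s_\Lcal$ is a Hilbert space of distributions.

The following converse to \eqref{upper} is deduced in \cite{GR} from
\cite{RS}. We need it only for \eqref{est-usual}.

\begin{prop}\label{PROP:sub}
Under the H\"ormander condition of order $r$, we have
$\jp{\lambda_j}^{1/r}\le C\jp{\nu_j}$ for all $j$.
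\end{prop}

\begin{proof}
To each bracket $Z$ of the $X_i$ we attach a finite product $g_Z(t)$ of
factors $\exp(\pm tX_i)$, by the rules
\[
g_{X_i}(t)=\exp(tX_i),\qquad
g_{[Z,Z']}(t)=g_Z(t)\,g_{Z'}(t)\,g_Z(t)^{-1}g_{Z'}(t)^{-1}.
\]
For small $U,V\in\mathfrak g$, the Campbell--Hausdorff formula gives
\[
\exp U\exp V\exp(-U)\exp(-V)
=\exp\bigl([U,V]+O(|U||V|(|U|+|V|))\bigr).
\]
By induction on the length $m$ of $Z$, it follows that
\begin{equation}\label{word}
g_Z(t)=\exp\bigl(t^mZ+O(t^{m+1})\bigr)\qquad\text{as }t\to0 .
\end{equation}

Fix $j$ and omit it from the notation. By \eqref{upper} we have
$\|X_i\phi\|\le\nu$, so $\|\e^{\pm tX_i}\phi-\phi\|\le t\nu$ for $t>0$.
Unitarity gives
$\|R(gg')\phi-\phi\|\le\|R(g)\phi-\phi\|+\|R(g')\phi-\phi\|$, and therefore
\begin{equation}\label{move}
\|R(g_Z(t))\phi-\phi\|\le Ct\nu .
\end{equation}

Let $m\le r$ and $0<h\le h_0$, where $h_0\le1$ is a small constant, and take
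$t=h^{1/m}\le h^{1/r}$. By \eqref{word}, $g_Z(t)=\exp W$ with
$|W-hZ|\le Ch^{1+1/r}$, and in particular $|W|\le Ch$. Since $W$ is
skew-adjoint, Taylor's formula gives
$\|\e^W\phi-\phi-W\phi\|\le\frac12\|W^2\phi\|$. Using \eqref{move} and
\eqref{Bern}, we get
\begin{align*}
h\|Z\phi\|
&\le\|\e^W\phi-\phi\|+\tfrac12\|W^2\phi\|+\|(W-hZ)\phi\|\\
&\le C\bigl(h^{1/r}\nu+h^2\lambda^2+h^{1+1/r}\lambda\bigr).
\end{align*}
Each $Y_i$ is a linear combination of the finitely many brackets of length at
most $r$, and $\lambda\le\sum_i\|Y_i\phi\|$. Hence
\[
\lambda\le C_0h^{1/r-1}\nu+C_0\bigl(h\lambda+h^{1/r}\bigr)\lambda,
\qquad 0<h\le h_0 .
\]
Choose $c\in(0,h_0]$ with $C_0(c+c^{1/r})\le\frac12$ and put
$h=c/\jp\lambda$. The last term is then at most $\lambda/2$, so
$\lambda\le C\jp\lambda^{1-1/r}\nu$. Consequently
$\jp\lambda\le1+\lambda\le\jp\lambda^{1-1/r}(1+C\nu)$, as required.
\end{proof}

Together with \eqref{upper}, this also recovers the embeddings
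$H^s\subset H^s_\Lcal\subset H^{s/r}$, $s\ge0$, and
$\gamma^s(G)\subset\gamma^s_\Lcal(G)\subset\gamma^{rs}(G)$ of \cite{GR}.

\section{Reduction to scalar equations and energy estimates}
\label{SEC:energy}

If $u\in C^1([0,T],\Dcal'(G))$ solves \eqref{CP}, then $v_j(t)=(u(t),\phi_j)$
satisfies
\begin{equation}\label{ODE}
v_j''+\nu_j^2a(t)v_j=0,\qquad
v_j(0)=\widehat u_0(j),\quad v_j'(0)=\widehat u_1(j).
\end{equation}
This linear problem has exactly one solution, which is of class $C^2$. This
proves uniqueness in all three theorems. For existence, we define $v_j$ by
\eqref{ODE} and set
\begin{equation}\label{series}
u(t)=\sum_jv_j(t)\phi_j .
\end{equation}
The partial sums solve the wave equation, so it suffices to prove that the
series converges in the stated spaces, with the stated bounds.

We omit the index $j$ when it is fixed, and put
\[
\Ecal(t)=|v'(t)|^2+\jp\nu^2|v(t)|^2 .
\]
For $\nu\le1$ the coefficients of \eqref{ODE} are uniformly bounded, so
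Gronwall's lemma gives $\Ecal(t)\le C\Ecal(0)$. In estimating $\Ecal$ we may
therefore assume that $\nu\ge1$. Here we use the approximate energy of
\cite{CDS}.

\begin{lem}\label{LEM:energy}
Let $\nu\ge1$ and let $b>0$ be a Lipschitz function on $[0,T]$. Then, for
$t\in[0,T]$,
\[
\Ecal(t)\le2\,\frac{\max(1,\max b)}{\min(1,\min b)}\,
\exp\left(\int_0^T\frac{|b'|}{b}\,d\tau
+\nu\int_0^T\frac{|a-b|}{\sqrt b}\,d\tau\right)\Ecal(0).
\]
\end{lem}

\begin{proof}
Let $E=|v'|^2+\nu^2b|v|^2$. Since $2\nu\sqrt b\,|v||v'|\le E$, we have almost
everywhere
\[
E'=\nu^2b'|v|^2+2\nu^2(b-a)\operatorname{Re}(v\overline{v'})
\le\left(\frac{|b'|}{b}+\nu\frac{|a-b|}{\sqrt b}\right)E .
\]
Apply Gronwall's lemma and note that
$\frac12\min(1,b)\,\Ecal\le E\le\max(1,b)\,\Ecal$.
\end{proof}

In Cases 2--4 the function $b$ comes from Lagrange interpolation. We recall
the standard error bound with its proof.

\begin{lem}\label{LEM:interp}
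Let $a\in C^\alpha([0,T])$, $\alpha>0$, and $d=\lceil\alpha\rceil$. Divide
$[0,T]$ into $N$ equal intervals. On each of them, let $p_N$ be the polynomial
of degree at most $d$ that agrees with $a$ at $d+1$ equally spaced points,
including both endpoints. Then $p_N$ is Lipschitz on $[0,T]$, and
\[
|a-p_N|\le KN^{-\alpha}
\]
with $K>0$ independent of $N$.
\end{lem}

\begin{proof}
Adjacent polynomials agree at their common endpoint, so $p_N$ is Lipschitz.
Let $J$ be one of the intervals and $P$ the interpolation operator on $C(J)$.
By rescaling, its norm depends only on $d$. The Taylor polynomial $q$ of $a$
of degree $d-1$ at an endpoint of $J$ satisfies $|a-q|\le CN^{-\alpha}$ on
$J$. Since $Pq=q$, we have $a-p_N=(I-P)(a-q)$ on $J$, and the bound follows.
\end{proof}

\subsection{Case 1: Proof of Theorem \ref{THM:1}}

Lemma \ref{LEM:energy} with $b=a$ gives $\Ecal(t)\le C\Ecal(0)$. Thus, for any
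weights $w_j>0$,
\begin{equation}\label{weighted}
\sum_jw_j\sup_{[0,T]}\bigl(\jp{\nu_j}^2|v_j|^2+|v_j'|^2\bigr)
\le C\sum_jw_j\bigl(\jp{\nu_j}^2|\widehat u_0(j)|^2+|\widehat u_1(j)|^2\bigr).
\end{equation}
Take $w_j=\jp{\nu_j}^{2s}$. As the supremum is inside the sum, the series
\eqref{series} converges in
$C([0,T],H^{1+s}_\Lcal)\cap C^1([0,T],H^s_\Lcal)$, and \eqref{est-L} holds.

Now take $w_j=\jp{\lambda_j}^{2s}$. Since
$1\le\jp{\nu_j}\le C\jp{\lambda_j}$, the solution map is continuous from
$H^{1+s}\times H^s$ to $C^1([0,T],H^s)$ for every $s\in\R$. This gives
well-posedness in $C^\infty(G)=\bigcap_sH^s$ and in $\Dcal'(G)=\bigcup_sH^s$.
With the same weights, Proposition \ref{PROP:sub} applied to the left-hand
side of \eqref{weighted} gives \eqref{est-usual}. \qed

\subsection{Case 2: Proof of Theorem \ref{THM:2}}\label{SS:2}

Take $b=p_N$ with $N=\lceil\nu\rceil$. Here $d=1$, so $b$ is the piecewise
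linear interpolant of $a$. Hence $a_0\le b\le\max a$, and
\begin{equation}\label{polygon}
\int_0^T|p_N'|\,dt
=\sum_{i=1}^N\Bigl|a\Bigl(\frac{iT}N\Bigr)-a\Bigl(\frac{(i-1)T}N\Bigr)\Bigr|
\le CN^{1-\alpha}.
\end{equation}
Lemmas \ref{LEM:energy} and \ref{LEM:interp} give
\[
\Ecal(t)\le C\exp\bigl(CN^{1-\alpha}+C\nu N^{-\alpha}\bigr)\Ecal(0)
\le C\exp\bigl(C\nu^{1-\alpha}\bigr)\Ecal(0).
\]
The upper bound on $s$ means that $1-\alpha<1/s$. So, for every $\eps>0$,
\begin{equation}\label{growth}
\Ecal(t)\le C_\eps\,\e^{\eps\nu^{1/s}}\Ecal(0)
\qquad\text{for all }\nu\ge0,\ t\in[0,T].
\end{equation}

We now derive (i) and (ii) from \eqref{growth}, using nothing about $a$ except
its continuity. Let $\mu_j=\nu_j$ for (i) and $\mu_j=\lambda_j$ for (ii). In
both cases $\nu_j\le C\mu_j$, by \eqref{upper}. Set
\[
D_j=|\widehat u_0(j)|^2+|\widehat u_1(j)|^2,\qquad
M_j=\sup_{[0,T]}\bigl(|v_j|^2+|v_j'|^2+|v_j''|^2\bigr),
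\]
and choose $A>0$ with $\sum_j\e^{2A\mu_j^{1/s}}D_j<\infty$. By \eqref{ODE} and
by \eqref{growth} with $\eps$ small enough,
\[
M_j\le C\jp{\nu_j}^4\e^{\eps\nu_j^{1/s}}D_j\le C\e^{A\mu_j^{1/s}}D_j .
\]
It follows that
\[
\sum_j\e^{A\mu_j^{1/s}}M_j\le C\sum_j\e^{2A\mu_j^{1/s}}D_j<\infty .
\]
Since the data are smooth, we also have, for every $m\ge0$,
\[
\sum_j\jp{\lambda_j}^{2m}M_j
\le C\sum_j\bigl(\jp{\lambda_j}^{4m}+\e^{2A\mu_j^{1/s}}\bigr)D_j<\infty .
\]
Thus the series \eqref{series} and its first two time derivatives converge,
uniformly in $t$, in the Gevrey norm with parameter $A/2$ and in every $H^m$.
This proves (i) and (ii), together with continuous dependence on the data.
\qed

\subsection{Cases 3 and 4: Proof of Theorem \ref{THM:3}}

Put $\eta=KN^{-\alpha}$ and $b=p_N+2\eta$. Since $a\ge0$, Lemma
\ref{LEM:interp} gives
\[
\eta\le b\le B:=\max a+3K,\qquad |a-b|\le3\eta .
\]
A polynomial of degree at most $d$ changes its direction of monotonicity at
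most $d-1$ times. So $[0,T]$ splits into at most $dN$ intervals on which $b$
is monotone. On each of them the integral of $|b'|/b=|(\log b)'|$ is at most
$\log(B/\eta)$. Therefore
\[
\int_0^T\frac{|b'|}b\,dt\le dN\log\frac B\eta\le CN\log(1+N),
\qquad
\int_0^T\frac{|a-b|}{\sqrt b}\,dt\le3T\sqrt\eta\le CN^{-\alpha/2}.
\]
The factor in front of the exponential in Lemma \ref{LEM:energy} is at most
$CN^\alpha$, so
\[
\Ecal(t)\le C\exp\bigl(CN\log(1+N)+C\nu N^{-\alpha/2}\bigr)\Ecal(0).
\]
Taking $N=\lceil\nu^{2/(2+\alpha)}\rceil$, we arrive at
\begin{equation}\label{degenerate}
\Ecal(t)\le C\exp\bigl(C\nu^{2/(2+\alpha)}\log(1+\nu)\bigr)\Ecal(0).
\end{equation}
The condition $s<1+\alpha/2$ means that $2/(2+\alpha)<1/s$. Hence
\eqref{growth} holds, and (i) and (ii) follow from it as shown in Section
\ref{SS:2}. \qed

\begin{rem}
The logarithm in \eqref{degenerate} does not occur in \cite{CJS}. It has no
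effect on the theorems, but the same counting argument can remove it. For
$\alpha\le1$, the bound \eqref{polygon} already gives
$\int_0^T|b'|/b\,dt\le CN$. For $\alpha>1$, let
$S(y)=\int_{\{a\le y\}}|a'|\,dt$. Given $0<y<1$, divide $[0,T]$ into
$\lceil y^{-1/\alpha}\rceil$ equal intervals $J$. On each of them the Taylor
polynomial $q$ of degree $d-1$ satisfies $|a-q|\le Cy$ and
$\int_J|a'-q'|\,dt\le Cy$. As $q$ has at most $d$ intervals of monotonicity,
\[
\int_{J\cap\{a\le y\}}|a'|\,dt
\le Cy+\int_{J\cap\{|q|\le(1+C)y\}}|q'|\,dt\le Cy+2d(1+C)y .
\]
Thus $S(y)\le Cy^{1-1/\alpha}$, a bound which is trivial for $y\ge1$. By
Fubini's theorem,
\[
\int_0^T\frac{|a'|}{a+\eta}\,dt
=\int_0^\infty\frac{S(y)}{(y+\eta)^2}\,dy\le C\eta^{-1/\alpha}.
\]
This proves \eqref{CJSbound}. Lemma \ref{LEM:energy} with $b=a+\eta$, and with
$\eta$ and $N$ as above, then gives \eqref{degenerate} without the logarithm.
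\end{rem}

\end{document}
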